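\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\res}{\mathord{\restriction}}

\begin{document}

\title[Foreman's principle at successors of singulars]{Foreman's maximality principle at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
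We study Foreman's maximality principle at singular cardinals and their successors. From two supercompact cardinals and an inaccessible above them, we obtain a model in which, for every singular cardinal $\mu$, every forcing that adds a fresh subset of $\mu^+$ collapses some cardinal. Nothing is assumed about the size or the closure of the forcing. In the same model $\aleph_\omega$ is a strong limit, and every non-trivial forcing of size less than $2^{\aleph_\omega}$ adds a bounded subset of $\aleph_\omega$ or collapses $\aleph_{\omega+1}$.
\end{abstract}
\maketitle

\section{Introduction}

According to Foreman's maximality principle \cite{fms}, no proper generic extension has the same reals and the same cardinals as the ground model. Its consistency is open. Call a subset of an ordinal \emph{fresh} if it is not in the ground model although all its proper initial segments are. We consider two local forms of the principle, for an infinite cardinal $\mu$:
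\begin{enumerate}
\item Every forcing notion which adds a fresh subset of $\mu^+$ collapses some cardinal $\leq 2^\mu$.
\item Every forcing notion which adds a subset of $\mu^+$ either adds a bounded subset of $\mu$ or collapses one of $\mu^+,\mu^{++}$.
\end{enumerate}

Statement $(1)$ is consistent for $\mu=\aleph_0$ by Todor\v cevi\'c \cite{tod}, and for any one prescribed regular $\mu$ by Golshani--Shelah \cite{gs}. Mohammadpour--Veli\v ckovi\'c \cite{mv} obtained it for $\aleph_0$ and $\aleph_1$ together. Golshani--Hayut \cite{gh} proved a global result for a restricted class of forcing notions, the $\kappa$-closed ones of size at most $2^{<\kappa}$.

As far as we know, $(1)$ was not known to be consistent for any singular $\mu$. This case is responsible for the lower bound on the strength of Foreman's principle in \cite{gh}, and the cardinal preserving forcing exhibited in the model of that paper is a Souslin tree on the successor of a singular cardinal. The tree property at $\mu^+$ does not give $(1)$, since the relevant trees have levels of size $\mu^+$. Nor is it clear that $(1)$ survives singularization: under $GCH$, the forcings of Prikry, Magidor and Radin add Souslin trees \cite{br}.

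We prove that, relative to two supercompact cardinals with an inaccessible above them, $(1)$ can hold \emph{for all singular cardinals simultaneously}. In our model, $(2)$ holds for every singular $\mu$ of uncountable cofinality. It also holds for $\mu=\aleph_\omega$ and forcing notions of size less than $2^{\aleph_\omega}$; for models where $(2)$ fails at $\aleph_\omega$ through a new $\omega$-sequence, see \cite{gg}. We do not settle the full principle, which fails in our model at double successors.

The proof starts with an iteration that specializes many trees at once, relative to a set of measure one. It uses the splitting argument of Laver--Shelah \cite{ls}, applied to names as in \cite{gh2,gs}, with models as side conditions. The measures are built from master conditions, following D\v zamonja--Shelah \cite{ds} (see also \cite{cdmms}). We then use Radin forcing with collapses. In the Radin extension, the order between two nodes of a tree on $\mu^+$ is determined at the last point of the generic club that lies outside a measure one set attached to the pair. The iteration arranges that the specialization is effective at exactly this point.

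Throughout, $q\le p$ means that $q$ is stronger, and a forcing is non-trivial if it always adds a new set.

\section{Consistency of a specialization principle at a measurable cardinal}

In this section we prepare the ground model. A \emph{tree on} a regular cardinal $\lambda$ is a strict partial order of $\lambda$, contained in the usual order, in which the predecessors of each element form a chain. A \emph{branch} is a downward closed chain which is unbounded in $\lambda$.

Let $\mu$ be inaccessible, and let $\gamma$ range over infinite cardinals below $\mu$. Let $\EE_\gamma$ be the product of $\Col(\gamma^{++},{<}\mu)$ with the lottery sum of all posets in $V_{\gamma+\omega}$. This is a $\mu$-c.c.\ subset of $V_\mu$. For a filter $\cF$ on $\mu$, consider the following statements.

\begin{description}
\item[$\mathsf{Br}(\mu)$] Each $\EE_\gamma$ forces that every tree on $\mu^+$ has at most $\mu^+$ branches.
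\item[$\mathsf{Sp}(\mu,\cF)$] Let $\dot R_\gamma$ be $\EE_\gamma$-names for trees on $\mu^+$ without branches, and let $A_{xy}\in\cF$ for $x<y<\mu^+$. Then there are $c:\mu^+\to\mu$ and $D\in\cF$ such that, for $x<y$,
\[
c(x)=c(y)\ \text{ and }\ \gamma\in D\setminus A_{xy}\quad\Longrightarrow\quad \Vdash_{\EE_\gamma} x\not<_{\dot R_\gamma}y .
\]
\end{description}

\begin{theorem}\label{prep}
Suppose $\kappa<\lambda$ are supercompact and there is an inaccessible above $\lambda$. Then there is a generic extension $V$ in which $2^\kappa=2^{\kappa^+}=\kappa^{++}$, and which has a function $h:\kappa\to V_\kappa$ and a set $\cG$ of normal measures on $\kappa$, all concentrating on $\{\gamma:2^\gamma=2^{\gamma^+}=\gamma^{++}\}$, such that:
\begin{itemize}
\item[(a)] $\mathsf{Br}(\kappa)$ holds.
\item[(b)] $\mathsf{Sp}(\kappa,\bigcap\cG')$ holds for every nonempty $\cG'\subseteq\cG$.
\item[(c)] Given $f_\xi:\kappa\to V_\kappa$ for $\xi<\kappa^+$, there is $f:\kappa\to V_\kappa$ with $[f]_U=\langle[f_\xi]_U:\xi<\kappa^+\rangle$ for all $U\in\cG$.
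\item[(d)] Every $z\in H(\kappa^{+3})$ is $[h]_U$ for some $U\in\cG$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $W=W_0[L]$ be the extension of the ground model $W_0$ by Laver's preparation $\mathbb L$ for $\kappa$ \cite{laver}. We work in $W$, where $\lambda$ is still supercompact. Let $\theta$ be the least inaccessible above $\lambda$. The posets $\EE_\gamma$ are those for $\mu=\kappa$.

Let $\mathcal X$ consist of the $a\subseteq\theta$ such that $\delta_a=a\cap\lambda$ is an ordinal below $\lambda$ and $|a|$ is at most the least inaccessible above $\delta_a$. Say that $a,b\in\mathcal X$ \emph{cohere} if, for every $i\in(a\cap b)\setminus\lambda$,
\[
\delta_a\le\delta_b\Rightarrow a\cap i\subseteq b\qquad\text{and}\qquad \delta_b\le\delta_a\Rightarrow b\cap i\subseteq a .
\]
We define $\PP_\alpha$ for $\lambda\le\alpha\le\theta$. A condition is a pair $p=(\cA_p,w_p)$ of sets of size $<\kappa$ such that:
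\begin{itemize}
\item $\cA_p$ is a set of pairwise coherent subsets of $\alpha$ from $\mathcal X$;
\item $w_p$ is a set of pairs $(i,u)$ with $\lambda\le i<\alpha$;
\item for $\lambda\le i<\alpha$, the pair $p\res i=(\{a\cap i:a\in\cA_p\},w_p\res i)$ is in $\PP_i$ and forces that $w_p(i)=\{u:(i,u)\in w_p\}$ belongs to $\dot\QQ_i$.
\end{itemize}
Put $q\le p$ if $w_p\subseteq w_q$ and each member of $\cA_p$ is an initial segment of a member of $\cA_q$. Each stage $i$ is of one of three kinds.
\begin{itemize}
\item \emph{Trivial.} $\QQ_i=\{\emptyset\}$.
\item \emph{Cohen.} $\QQ_i$ consists of the partial functions $\kappa\to V_\kappa$ of size $<\kappa$.
\item \emph{Colouring.} We are given a set $s_0$ containing at most one infinite cardinal below $\kappa$. In $W^{\PP_i}$ we are given sets $A_{xy}\subseteq\kappa$ and $\EE_\gamma$-names $\dot R_\gamma$ for trees on $\lambda$ without branches. A member of $\QQ_i$ is the disjoint union of a partial function $c:\lambda\to\kappa$ and a set $s$ of infinite cardinals below $\kappa$, both of size $<\kappa$, such that $\Vdash_{\EE_\gamma}x\not<_{\dot R_\gamma}y$ whenever $x<y$, $c(x)=c(y)$ and $\gamma\in(s\cup s_0)\setminus A_{xy}$.
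\end{itemize}
A colouring stage adds a total function $\lambda\to\kappa$, since an unused colour is always allowed. The stages will be chosen later; the next three lemmas hold for any choice.

Unions of conditions are taken in each coordinate. The union of a directed set of size $<\kappa$ is a condition, so $\PP_\alpha$ is $\kappa$-directed closed. If $r\in\PP_i$ and $r\le p\res i$, then $p\cup r$ is a condition, so $\PP_i$ is a regular suborder of $\PP_\alpha$. If $q\le p$, then $q\cup p$ is equivalent to $q$. We may therefore always take extensions to be supersets.

Fix a large limit ordinal $\chi$. Call $M\prec V_\chi$ \emph{suitable} if it contains $\kappa$, $\lambda$ and the iteration, $\delta=M\cap\lambda$ is an ordinal, and $M$ collapses to $V_{\bar\chi}$ for some $\bar\chi<\lambda$. By Magidor's characterization of supercompactness \cite{magidor}, every element of $V_\chi$ lies in a suitable model. For suitable $M$, the cardinal $\delta$ is an inaccessible limit of inaccessibles, and $M\cap\alpha\in\mathcal X$ for $\lambda\le\alpha\le\theta$. If $X\subseteq Z\cap M$ with $Z\in M$, then $X=X^*\cap M$ for some $X^*\in M$, and $X\in M$ if $|X|<\delta$.

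Fix a suitable $M$ and $\alpha\in M$. Call $p\in\PP_\alpha$ \emph{marked} if $p\le(\{M\cap\alpha\},\emptyset)$. Every $p\in\PP_\alpha\cap M$ has a marked extension. The \emph{trace} of a marked $p$ is
\[
\tr(p)=\big(\{a\cap M:a\in\cA_p,\ \delta_a<\delta\},\ w_p\cap M\big).
\]
Each of these sets $a\cap M$ has size $<\delta$, and by coherence it is an initial segment of $a$. In particular $\tr(p)\in M$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $q$ is marked and $b\in\mathcal X\cap M$ coheres with the sets in $\tr(q)$, then $b$ coheres with every $a\in\cA_q$.
\end{itemize}
Indeed, $b\subseteq M$ and $\delta_b<\delta$. Let $i\in (a\cap b)\setminus\lambda$. If $\delta_a\ge\delta$, then $b\cap i\subseteq M\cap i\subseteq a$. If $\delta_a<\delta$, then $a$ and $a\cap M$ agree up to and including $i$.

\begin{lemma}\label{amalg}
Suppose $\alpha\in M$, and $p,q\in\PP_\alpha$ are marked and have the same trace. If $p\in O\in M$, then some $p'\in O\cap M$ is compatible with $q$.
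\end{lemma}

\begin{proof}
We use induction on $\alpha\in M$. Let $i\in M\cap[\lambda,\alpha)$, and let $\mathbb B$ be the Boolean completion of $\PP_i$. We begin with some consequences of the lemma at $i$.

The case $p=q$ shows that marked conditions of $\PP_i$ are $M$-generic. It follows that for marked $p\in\PP_i$ there is a least $\pi(p)\in\mathbb B\cap M$ above $p$ (this is essentially an observation of Neeman; see \cite{mv}). To see it, take $X^*\subseteq\mathbb B$ in $M$ with $X^*\cap M=\{b\in\mathbb B\cap M:p\le b\}$. By genericity, $p$ forces all of $X^*$ into the generic filter, so $\pi(p)=\bigwedge X^*$ works. An element of $\mathbb B\cap M$ is compatible with $p$ iff it is compatible with $\pi(p)$.

Call marked $p,q\in\PP_i$ \emph{linked} if $\pi(p)\wedge\pi(q)\ne0$. Conditions with the same trace are linked: apply the lemma to $O=\{r:r\le\pi(p)\}$.

Conversely, linked conditions have extensions with the same trace. The set of $r$ such that $w_r\supseteq w_p\cap M$ and each set in $\tr(p)$ is an initial segment of a member of $\cA_r$ is open, belongs to $M$ and contains $p$. Hence its supremum is at least $\pi(p)$, and we can find $q_1\le q\wedge\pi(p)$ with $\tr(p)\subseteq\tr(q_1)$. The pair $p,q_1$ is still linked. Alternate $\omega$ times and take unions.

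Now suppose $i$ is a colouring stage. Fix $\gamma$ and $x,y\in[\delta,\lambda)$, and write $\lhd$ for the order of $\dot R_\gamma$. Say that $(p,q)$ \emph{separates $x$ from $y$ at} $e\in\EE_\gamma$ if one of the following holds in $\PP_i\times\EE_\gamma$:
\begin{itemize}
\item[(I)] for some $v<\delta$, $(q,e)$ forces that $y$ has no $\lhd$-predecessor in $[v,\delta)$;
\item[(II)] for some $v<\delta$, $(q,e)\Vdash v\lhd y$ and $(p,e)\Vdash\neg(v\lhd x)$.
\end{itemize}

\begin{claim}
If $p,q\in\PP_i$ are linked and $e\in\EE_\gamma$, then there are linked $p_1\le p$, $q_1\le q$ which separate $x$ from $y$ at some $e_1\le e$.
\end{claim}

\begin{proof}
Suppose not, and let $b=\pi(p)\wedge\pi(q)$. Let $X$ be the set of $(r,e',v)\in M$ such that $0<r\le b$, $e'\le e$, $v<\delta$, and for some $q_1\le q$ we have $r\le\pi(q_1)$ and $(q_1,e')\Vdash v\lhd y$.

For such a triple, $(p\wedge r,e')\Vdash v\lhd x$. Otherwise some $p_1\le p\wedge r$ gives (II) together with $q_1$, and $\pi(p_1)\le r\le\pi(q_1)$. It follows that if $(r,e',v)$ and $(r',e'',v')$ are in $X$, then no common extension of $(r,e')$ and $(r',e'')$ forces $v,v'$ to be incomparable. For there would be such an extension in $M$, and its first coordinate would be compatible with $p$.

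Next, let $r\in M$ with $0<r\le b$, let $e'\le e$, and let $v_0<\delta$. The failure of (I) gives $q_1\le q\wedge r$, $e_1\le e'$ and $v\in[v_0,\delta)$ with $(q_1,e_1)\Vdash v\lhd y$. Then $(\pi(q_1),e_1,v)\in X$ and $\pi(q_1)\le r$.

Take $X^*\in M$ with $X^*\cap M=X$. By elementarity, $X^*$ has the same two properties with $\lambda$ in place of $\delta$. So $(b,e)$ forces that
\[
\{v:(r,e',v)\in X^*\text{ for some $(r,e')$ in the generic filter}\}
\]
is an unbounded $\lhd$-chain. But $\dot R_\gamma$ has no branches.
\end{proof}

Starting with two conditions with the same trace, apply the claim to an $e$ incompatible with all the $e_1$ obtained so far, make the traces equal again, and repeat, taking unions at limits. As $\EE_\gamma$ is $\kappa$-c.c., this stops in fewer than $\kappa$ steps. We obtain extensions with the same trace which separate $x$ from $y$ at each member of a maximal antichain. This persists under further extension.

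Return to $p,q\in\PP_\alpha$. The construction can be applied to $p\res i$ and $q\res i$, and adding the results to $p$ and $q$ keeps their traces equal. After $\omega$ rounds of fewer than $\kappa$ steps each, we have $p^*\le p$ and $q^*\le q$ with the same trace and with this property: whenever $i\in M$ is a colouring stage, $\gamma\in w_{q^*}(i)\cup s_0$, and $x,y\ge\delta$ are coloured by $w_{p^*}(i)$ and $w_{q^*}(i)$ respectively, $(p^*\res i,q^*\res i)$ separates $x$ from $y$ along a maximal antichain of $\EE_\gamma$.

Let $I=M\cap\dom w_{q^*}$. Choose $\varepsilon<\delta$ above all the witnesses $v$, and above all ordinals $<\delta$ coloured by $q^*$. Consider the following requirements on a condition $r\in\PP_\alpha$.
\begin{itemize}
\item $r$ extends a member of $O$, and the sets in $\cA_r$ cohere with those in $\tr(q^*)$.
\item For $i\in I$, the set $w_r(i)$ consists of $w_{q^*}(i)\cap M$ and, at a colouring stage, one pair $(x',\xi)$ with $x'\ge\varepsilon$ for each $(x,\xi)\in w_{p^*}(i)$ with $x\ge\delta$.
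\item Whenever $\gamma,e,v$ were used in (II) for $x$ at stage $i$, we have $(r\res i,e)\Vdash\neg(v\lhd x')$.
\end{itemize}
After indexing the pairs $(x,\xi)$ by ordinals below $\kappa$, these requirements mention only a sequence of fewer than $\kappa$ elements of $M$. They are satisfied by $p^*$, hence by some $r\in M$.

We check that $r\cup q^*$ is a condition. Coherence follows from $(*)$. For the working parts use induction on $i$. Only colouring stages $i\in I$ need attention. There $r$ and $q^*$ have the same set $s$, and their colourings combine to a function. The only new pairs are $x'<y$, where $\varepsilon\le x'<\delta\le y$. At each member of the relevant antichain, $x'\lhd y$ is forced to fail. In case (I) this is immediate. In case (II), $v\lhd y$ and $x'\lhd y$ would give $v\lhd x'$.
\end{proof}

\begin{lemma}\label{card}
Each $\PP_\alpha$ keeps $\lambda$ regular and forces $|i|\le\lambda$ for all $i<\alpha$. Moreover $\PP_\theta$ is $\theta$-c.c.
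\end{lemma}

\begin{proof}
Marked conditions are $M$-generic, so $\lambda$ stays regular. Let $\lambda\le i<\alpha$. By density, $i$ is covered by the sets $a\cap i$ such that $i\in a$ and $a$ occurs in the generic filter. Each has size $<\lambda$ and is determined by $\delta_a$.

Given $p_\xi\in\PP_\theta$ for $\xi<\theta$, Fodor's lemma on the ordinals of cofinality $\lambda$ gives $\xi<\zeta$ with $p_\xi\res\xi=p_\zeta\res\zeta$ and $p_\xi\in\PP_\zeta$. These two conditions are compatible.
\end{proof}

\begin{lemma}\label{nobranch}
Suppose all stages in $[\alpha,\beta)$ are trivial, and $\dot T$ is a $\PP_\alpha\times\EE_\gamma$-name for a tree on $\lambda$. Then every branch of $T$ in $W^{\PP_\beta\times\EE_\gamma}$ lies in $W^{\PP_\alpha\times\EE_\gamma}$.
\end{lemma}

\begin{proof}
Suppose $(p,e)$ forces $\dot b$ to be a new branch. Take a suitable $M$ containing these objects. Extend so that $p$ is marked and $(p,e)\Vdash y\in\dot b$ for some $y\ge\delta$. As $\dot b$ is new, there are $p_0,p_1\le p$, $e'\le e$, $r\in\PP_\alpha$ and $v_0,v_1$ such that, for $k<2$,
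\begin{equation}\label{split}
r\le p_k\res\alpha,\qquad (p_k,e')\Vdash v_k\in\dot b,\qquad (r,e')\Vdash\text{``$v_0,v_1$ are incomparable''}.
\end{equation}
Let $O\in M$ be the set of $r'\in\PP_\alpha$ for which there are $p'_k,v'_k$ as in \eqref{split} such that the sets in $\cA_{p'_k}$ cohere with those in $\tr(p)$. Then $r\in O$. By Lemma \ref{amalg} there are $r'\in O\cap M$ and $r''\le r,r'$. Choose the witnesses for $r'$ in $M$.

By $(*)$, each $r''\cup p\cup p'_k$ is a condition, and its restriction to $\alpha$ is equivalent to $r''$. Together with $e'$ it forces $v'_k<_Ty$, since $v'_k<\delta\le y$. So $(r'',e')$ forces that both $v'_0$ and $v'_1$ are below $y$, a contradiction.
\end{proof}

We now choose the stages. The non-trivial ones form an increasing sequence $\langle\beta_\eta:\eta<\theta\rangle$ with $\beta_\eta>2^{2^{|\alpha_\eta|}}$, where $\alpha_\eta=\sup(\{\lambda\}\cup\{\beta_\zeta+1:\zeta<\eta\})$. Stage $\beta_0$ is Cohen, and $h$ is its generic function. At each later $\beta_\eta$, a bookkeeping function presents a $\PP_{\alpha_\eta}$-name for one of the following.
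\begin{itemize}
\item[(i)] A sequence $\langle f_\xi:\xi<\lambda\rangle$ of functions $\kappa\to V_\kappa$. We use a Cohen stage and attach this sequence to it.
\item[(ii)] Data $\dot R_\gamma,A_{xy}$. We use a colouring stage with $s_0=\emptyset$, after replacing by the empty order any $\dot R_\gamma$ which at that stage does not name a tree without branches.
\item[(iii)] An $\EE_\gamma$-name $\dot T$ for a tree on $\lambda$. By Lemmas \ref{card} and \ref{nobranch}, its branches in $W^{\PP_{\beta_\eta}\times\EE_\gamma}$ can be listed as $\langle b_\xi:\xi<\lambda\rangle$, allowing empty entries. Following Baumgartner \cite{baum}, let $R_\gamma$ be the order of $T$ restricted to $\{x:x\notin b_\xi\text{ for all }\xi<\mathrm{ht}_T(x)\}$. It has no branches. We use a colouring stage with this $\dot R_\gamma$, with $s_0=\{\gamma\}$, and with the other orders and all $A_{xy}$ empty.
\end{itemize}
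Let $G$ be $\PP_\theta$-generic and $V=W[G]$. By the chain condition we can arrange that every such object of $V$ is treated. Applying (iii) to the usual order of an ordinal below $\lambda$ shows that $\lambda=\kappa^+$ in $V$. Hence $\theta=\kappa^{++}=2^\kappa=2^\lambda$.

For (a), suppose that in $V^{\EE_\gamma}$ a tree treated in (iii) has a branch $b$ outside the list. For club many $\delta<\lambda$, the branch $b$ has left every $b_\xi$ with $\xi<\delta$ before height $\delta$. This gives an $R_\gamma$-chain of size $\kappa^+$ on which the generic colouring is injective, which is impossible.

It remains to construct the measures. Let $\nu=2^\theta$. By the choice of $\mathbb L$, there is a $\nu$-supercompactness embedding $j:W_0\to N$ with critical point $\kappa$ such that $j(\mathbb L)=\mathbb L*\PP_\theta*\mathbb T$, where $\mathbb T$ is $\nu^+$-closed in $V$. Force with $\mathbb T$ to get $H$, and lift to $j:W\to N'=N[L][G][H]$. In $V[H]$ the model $N'$ is closed under $\nu$-sequences, and it has the same $H(\theta^+)$ as $V$.

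Fix $z\in H(\theta^+)$. In $V[H]$, build a decreasing sequence $\langle m_i:\lambda\le i\le\theta\rangle$ in $j(\PP_\theta)$, starting from $\bigcup j[G]$ and taking unions at limits. At step $i$, first extend below $j(i)$ to decide $j(\dot f)(\kappa)$ for every nice $\PP_i$-name $\dot f$ for a function $\kappa\to V_\kappa$. This is possible by $j(\kappa)$-closure. The working part at $j(i)$ is still the pointwise image of the generic object of stage $i$. Add to it as follows.
\begin{itemize}
\item If $i=\beta_0$, add the pair $(\kappa,z)$.
\item In case (i), add $(\kappa,\langle z_\xi:\xi<\lambda\rangle)$, where $z_\xi$ is the value decided for $j(\dot f_\xi)(\kappa)$.
\item In case (ii), if $\kappa\in j(\dot A_{xy})$ has been forced for all $x<y<\lambda$, add $\kappa$ to $s$. This is allowed, because only ordinals of the form $j(x)$ are coloured.
\end{itemize}
Force below $m_\theta$, lift $j$ to $V$, and let $U_z=\{X\subseteq\kappa:\kappa\in j(X)\}$. This set is decided by $m_\theta$. So it is in $V[H]$, and by the closure of $\mathbb T$ it is in $V$. It is a normal measure concentrating on the required set. Put $\cG=\{U_z:z\in H(\theta^+)\}$, choosing in $V$ for each $z$ a measure with the properties we now verify.

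The factor map $k([f]_{U_z})=j(f)(\kappa)$ is the identity on $\lambda+1$. So the generic function of each stage of type (i) represents $\langle[f_\xi]_{U_z}:\xi<\lambda\rangle$, which gives (c). In particular the ultrapower contains every subset of $\lambda$, and hence $k$ is the identity on $\theta+1$. Since $k([h]_{U_z})=z\in H(\theta^+)$, we get $[h]_{U_z}=z$, which gives (d). Finally, at each stage of type (ii), the union $D$ of the sets $s$ in the generic filter is in $U_z$ whenever all the $A_{xy}$ are. This gives (b).
\end{proof}

\section{Radin forcing with interleaved collapses}

In this section we work in the model $V$ of Theorem \ref{prep}. The forcing is a variant of the one in Cummings \cite{cummings}; see also \cite{gitik}. We give the proofs, because the next section uses the analysis of dense sets in a particular form.

We define \emph{systems} and \emph{points} by recursion. A system at an inaccessible $\mu\le\kappa$ is a pair $u=(\langle U_\tau:\tau<o\rangle,\langle F_\xi:\xi<\mu^{++}\rangle)$ with $o\le\mu^+$. Write $u\res\tau$ for the result of cutting the first sequence at $\tau$. If $o>0$, we put $\cF=\bigcap_\tau U_\tau$ and require:
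\begin{enumerate}
\item $2^\mu=2^{\mu^+}=\mu^{++}$, and $\mathsf{Br}(\mu)$ and $\mathsf{Sp}(\mu,\cF)$ hold.
\item Each $U_\tau$ is a normal measure on $\mu$ concentrating on points, $[h\res\mu]_{U_\tau}=u\res\tau$, and $j_{U_\tau}(V_\mu)$ is closed under $\mu^+$-sequences.
\item $F_\xi(\gamma)\in\Col(\gamma^{++},{<}\mu)$, and the $F_\xi$ decrease modulo $\cF$. For any dense open sets $E_\gamma\subseteq\Col(\gamma^{++},{<}\mu)$, some $\xi$ has $F_\xi(\gamma)\in E_\gamma$ for all $\gamma$.
\end{enumerate}
A point is an inaccessible $\mu<\kappa$ such that $h(\mu)$ is a system at $\mu$ with $o<\mu^+$. We then write $o(\mu)$ and $\cF_\mu$.

\begin{lemma}
There is a system at $\kappa$ with $o=\kappa^+$.
\end{lemma}

\begin{proof}
There are $\kappa^{++}$ sequences of maximal antichains to be met in (3). We build $\langle F_\xi:\xi<\kappa^{++}\rangle$, decreasing modulo every $U\in\cG$, and meet them one by one at successor steps. At a limit step, Theorem \ref{prep}(c) gives one function $f$ which, for every $U\in\cG$, represents an enumeration of the earlier $[F_\zeta]_U$ in type $\kappa^+$. Let $F_\xi(\gamma)$ be the union of the range of $f(\gamma)$ if this is a condition, and $\emptyset$ otherwise.

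Given $u\res\tau$, choose $U_\tau\in\cG$ with $[h]_{U_\tau}=u\res\tau$. By induction and Theorem \ref{prep}, $u\res\tau$ is a system. Apart from the cardinal arithmetic, this statement quantifies only over $H(\kappa^{++})$, which is contained in the ultrapower. So it holds there, and $U_\tau$ concentrates on points.
\end{proof}

Fix such a system, and let $\mu$ be a point or $\kappa$. If $o(\mu)>0$, a \emph{constraint} at $\mu$ is a function $F$ such that:
\begin{itemize}
\item $\dom F\in\cF_\mu$ is a set of points, and $F(\beta)\in\Col(\beta^{++},{<}\mu)$;
\item $F_\xi\le F$ modulo $\cF_\mu$ for some $\xi$;
\item $F\res\beta$ is a constraint at $\beta$ whenever $\beta\in\dom F$ and $o(\beta)>0$.
\end{itemize}
At a point $\beta$ with $o(\beta)=0$ the only constraint is $\emptyset$, and we read $F\res\beta$ as $\emptyset$. Write $F'\le F$ if $\dom F'\subseteq\dom F$ and $F'(\beta)\le F(\beta)$ throughout.

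By (2), the first two clauses reflect to $\cF_\mu$-almost all $\beta$ with $o(\beta)>0$. So the third can always be achieved by shrinking the domain $\omega$ times, and we do this without comment. Fewer than $\mu$ constraints have a lower bound, $\mu$ constraints have a diagonal lower bound, and $\mu^+$ constraints have a lower bound modulo $\cF_\mu$.

A condition in $\RR_\mu$ is a sequence
\[
\langle d_0,H_0,\gamma_0,\ \dots,\ d_n,H_n,\gamma_n\rangle ,
\]
where $\gamma_0<\dots<\gamma_{n-1}$ are points below $\gamma_n=\mu$, each $H_i$ is a constraint at $\gamma_i$, and $d_i\in\Col(\gamma_{i-1}^{++},{<}\gamma_i)$, with $\gamma_{-1}=\omega$. We disregard the part of $H_i$ at those $\beta$ for which $\beta\le\gamma_{i-1}$ or $d_i\notin V_\beta$. A condition is extended by finitely many steps of two kinds. One may strengthen the $d_i$ and $H_i$. One may also \emph{insert} $\beta\in\dom H_i$, replacing $d_i,H_i,\gamma_i$ by
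\[
d_i,\ H_i\res\beta,\ \beta,\ H_i(\beta),\ H_i,\ \gamma_i .
\]

Put $\CC_\gamma=\RR_\gamma\times\Col(\gamma^{++},{<}\mu)$, with $\RR_\omega$ trivial. This is one of the summands of $\EE_\gamma$. We write a condition as $(t,F)$, where $F=H_n$, and the \emph{stem} $t=(\gamma,e)$ consists of $\gamma=\gamma_{n-1}$ and $e\in\CC_\gamma$. A \emph{strengthening} of $t$ is a stem $(\gamma,e')$ with $e'\le e$. There are $\mu$ stems, and conditions with the same stem are compatible. So $\RR_\mu$ is $\mu^+$-c.c.

Let $G$ be generic, and let $C$ be the set of points below $\mu$ which occur in $G$. Density arguments give the following.
\begin{itemize}
\item $C$ is closed in $\mu$, its limit points are its members with $o>0$, and it is unbounded in $\mu$ if $o(\mu)>0$.
\item For $\gamma\in C$, $G$ induces an $\RR_\gamma$-generic $G_\gamma$. If $\gamma'$ is the next point of $C$, it also induces a filter $g_\gamma$ generic for $\RR_\gamma\times\Col(\gamma^{++},{<}\gamma')=\CC_\gamma\cap V_{\gamma'}$.
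\item Say that $\beta\in C$ \emph{obeys} $F$ if $\beta\in\dom F$ and $F(\beta)$ is in the collapse generic following $\beta$. If $o(\mu)>0$, each constraint at $\mu$ is obeyed by all large $\beta\in C$.
\end{itemize}
Since any two constraints at the same point are compatible, we also have:
\begin{itemize}
\item[$(**)$] If $e\in g_\gamma$ and all points of $C$ above $\gamma$ obey $F$, then $((\gamma,e),F)$ is compatible with every member of $G$. So whatever it forces is true.
\end{itemize}

\begin{theorem}\label{radin}
Let $G$ be $\RR_\kappa$-generic. In $V[G]$:
\begin{itemize}
\item[(a)] For $\gamma\in C$, every subset of $\gamma^+$ lies in $V[G_\gamma]$.
\item[(b)] The cardinals in $(\aleph_2,\kappa)$ are the $\gamma$, $(\gamma^+)^V$ and $(\gamma^{++})^V$ for $\gamma\in C$. Every limit point $\mu$ of $C$ below $\kappa$ is a strong limit with $2^\mu=2^{\mu^+}=\mu^{++}$.
\item[(c)] $\kappa$ is inaccessible.
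\end{itemize}
\end{theorem}

\begin{proof}
We need two lemmas on $\RR_\mu$ for $o(\mu)>0$. Write $t\Vdash^*\varphi$ if $(t,F)\Vdash\varphi$ for some $F$, and let $Y_\varphi=\{t:t\Vdash^*\varphi\}$. By taking a diagonal lower bound, one $F$ serves for all $t\in Y_\varphi$.

For a set $Y$ of stems closed under strengthening and $\tau<o(\mu)$, put $t\in\partial_\tau Y$ if there is a constraint $F$ such that, for $U_\tau$-almost all $\beta$, there is $H$ with
\[
t^\frown\langle H,\beta,F(\beta)\rangle\in Y .
\]
The set $\partial_\tau Y$ is closed under strengthening, $\partial_\tau\emptyset=\emptyset$, and $\partial_\tau$ commutes with finite unions and intersections. Let $Y^0=Y$, $Y^{k+1}=\bigcup_\tau\partial_\tau Y^k$ and $Y^\infty=\bigcup_{k<\omega}Y^k$.

\begin{lemma}\label{rank}
If the conditions with stem in $Y$ are dense below $(t,F)$, then some strengthening of $t$ is in $Y^\infty$.
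\end{lemma}

\begin{proof}
There are only $\beta$ stems in $V_\beta$, and $\Col(\beta^{++},{<}\mu)$ is $\beta^{++}$-closed. So by (3) we may assume the following for all $\beta\in\dom F$, $t'\in V_\beta$ and $k$: if $t'{}^\frown\langle H,\beta,d\rangle\in Y^k$ for some $H$ and some $d\le F(\beta)$, then this holds for some $H$ with $d=F(\beta)$.

If $t'\notin Y^\infty$, then for $\cF_\mu$-almost all $\beta$ there are no such $H,d,k$. By a diagonal intersection, we may assume this for all $\beta\in\dom F$ with $t'\in V_\beta$. Suppose no strengthening of $t$ is in $Y^\infty$. By induction on the last point of the stem, no extension of $(t,F)$ has its stem in $Y^\infty$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{prikry}
$\partial_\tau Y_\varphi=Y_\varphi$. Consequently, every stem has a strengthening in $Y_\varphi\cup Y_{\neg\varphi}$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. Let $t\in\partial_\tau Y_\varphi$, with witnesses $F$ and $H_\beta$. We may assume that $F$ serves for all stems in $Y_\varphi$. The function $\beta\mapsto H_\beta$ represents a constraint $H$ for $u\res\tau$, and $H_\beta=H\res\beta$ for $U_\tau$-almost all $\beta$. After strengthening $F$, there is $B_0$ such that $F\res B_0$ is a constraint for $u\res\tau$ below $H$; here $B_0=\emptyset$ if $\tau=0$. So for all $\beta$ in some $B_1\in U_\tau$,
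\[
p_\beta=\big(t^\frown\langle F\res(B_0\cap\beta),\beta,F(\beta)\rangle,\ F\big)\Vdash\varphi .
\]
Let $B_2$ be the set of points $\beta$ such that $B_1\cap\beta$ is in one of the measures at $\beta$. Then $B_2\in U_\sigma$ for $\sigma>\tau$. So there is $F'\le F$ with domain contained in $B_0\cup B_1\cup B_2$.

Let $q\le(t,F')$, and let $\beta$ be its first point above those of $t$ which is not in $B_0$, possibly $\beta=\mu$. If $\beta\notin B_1$, we can insert a member of $B_1$ immediately before it. So we may assume $\beta\in B_1$, and then $q$ is compatible with $p_\beta$. Hence $(t,F')\Vdash\varphi$.

For $Y=Y_\varphi\cup Y_{\neg\varphi}$ we now have $Y^\infty=Y$, and Lemma \ref{rank} applies.
\end{proof}

Consider a condition $((\gamma,(r,d)),F)$ and $\gamma^+$ many sentences. For each sentence, use Lemma \ref{prikry} repeatedly to build a maximal antichain below $r$ in $\RR_\gamma$ whose members decide it, strengthening $d$ and $F$ along the way. Each antichain has size at most $\gamma$, and the pairs $(d,F)$ are $\gamma^{++}$-closed. So one pair $(d',F')$ reduces all the sentences to $\RR_\gamma$. The same argument works if $o(\mu)=0$. Clause (a) follows, for every $\RR_\mu$, by induction on $\mu$.

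Clause (b) follows from (a). Indeed, $\RR_\gamma$ is $\gamma$-c.c.\ of size $\gamma$ if $o(\gamma)=0$ and the preceding point is fixed, and it is $\gamma^+$-c.c.\ of size $\gamma^{++}$ if $o(\gamma)>0$.

For (c) we adapt Mitchell's argument (see \cite{gitik}). Let $\dot f$ name a function from some $\nu<\kappa$ to $\kappa$, and let $(t_0,F)$ be a condition. For $\iota<\nu$, let $Y_\iota$ be the set of stems $t$ such that $t\Vdash^*\dot f(\iota)=v_\iota(t)$ for some ordinal $v_\iota(t)$. We may assume that $F$ serves for all of them. There are $\kappa$ stems, so some $\tau^*$ with $0<\tau^*<\kappa^+$ exceeds a witnessing $\tau$ for each true statement $t\in Y_\iota^{k+1}$.

In the forcing defined from $u\res\tau^*$, the conditions with stem in $Y_\iota$ are dense: strengthen the stem into some $Y_\iota^k$ by Lemma \ref{rank}, then insert $k$ points, lowering the index each time. By \L o\'s's theorem for $U_{\tau^*}$, there is $\beta\in\dom F$ with $t_0\in V_\beta$ such that the same is true in $\RR_\beta$ for all $\iota$. Inserting $\beta$ forces the range of $\dot f$ into the bounded set $\{v_\iota(t):\iota<\nu,\ t\in Y_\iota\cap V_\beta\}$. So $\kappa$ is regular, and by (b) it is a strong limit.
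\end{proof}

\section{Consistently, for every singular $\mu$, every forcing adding a fresh subset of $\mu^+$ collapses some cardinal}

In this section we prove the main result, on statement $(1)$.

\begin{theorem}\label{main}
Assume there are two supercompact cardinals with an inaccessible above them. Then there is a model of $ZFC$ in which, for every singular cardinal $\mu$:
\begin{itemize}
\item[(a)] $\mu$ is a strong limit and $2^\mu=\mu^{++}$.
\item[(b)] Every forcing notion which adds a cofinal branch to a tree of height and size $\mu^+$ collapses some cardinal $\le\mu^+$.
\item[(c)] Every forcing notion which adds a fresh subset of $\mu^+$ collapses some cardinal $\le\mu^{++}$.
\end{itemize}
\end{theorem}

\begin{remark}
Large cardinals cannot be avoided. Applied to $\Add(\mu^+,1)$, clause \textup{(c)} alone implies that $2^\mu>\mu^+$ for every singular $\mu$.
\end{remark}

\begin{proof}
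The heart of the proof is the following lemma.

\begin{lemma}\label{seal}
Let $\mu$ be a point with $o(\mu)>0$, let $\lambda=\mu^+$, and let $G$ be $\RR_\mu$-generic. Let $T\in V[G]$ be a tree of height and size $\lambda$. If $V'$ is an extension of $V[G]$ in which $\lambda$ is regular and greater than $\aleph_1$, then every cofinal branch of $T$ in $V'$ belongs to $V[G]$.
\end{lemma}

\begin{proof}
In $V$, fix $\ell:\lambda\to\lambda$ taking each value $\lambda$ times, and injections $\rho_y:y\to\mu$ for $y<\lambda$. Relabel the nodes of $T$ level by level with ordinals, so that each node $x$ is greater than its predecessors and has height $\ell(x)$. Leaving the unused ordinals isolated, we get a tree on $\lambda$. Choose a name $\dot T$ which is forced to be a tree on $\lambda$ along whose order $\ell$ strictly increases.

For each point $\gamma<\mu$, define a $\CC_\gamma$-name $<_\gamma$ by
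\[
x<_\gamma y\iff(\gamma,e)\Vdash^*x<_{\dot T}y\ \text{ for some $e$ in the generic filter}.
\]
By Lemma \ref{prikry}, and since conditions with the same stem are compatible, $<_\gamma$ is forced to be a tree on $\lambda$ along which $\ell$ increases. By $\mathsf{Br}(\mu)$, fix names $\dot b^\gamma_\xi$, $\xi<\lambda$, listing its branches, with empty entries allowed. Put
\[
\dot B^\gamma_\delta=\bigcup_{\xi<\delta}\dot b^\gamma_\xi,\qquad \dot R_\gamma=\{x:x\notin\dot B^\gamma_{\ell(x)}\}.
\]
The restriction of $<_\gamma$ to $\dot R_\gamma$ is forced to have no branches.

For $\gamma\in C$, write $g_\gamma\Vdash\psi$ if some member of $g_\gamma$ forces $\psi$ in $\CC_\gamma$. If $\langle Z_\gamma\rangle\in V$ is a sequence of maximal antichains of the $\CC_\gamma$, then $g_\gamma$ meets $Z_\gamma$ for all large $\gamma\in C$. This is because $|Z_\gamma|<\mu$ and $C$ is almost contained in every club of $V$, so that $Z_\gamma\subseteq V_{\gamma'}$ for the next point $\gamma'$.

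\begin{claim}\label{read}
There are a sequence $\langle A_{xy}:x<y<\lambda\rangle\in V$ of sets in $\cF_\mu$, and $\gamma^*<\mu$, such that:
\begin{itemize}
\item[(i)] $\min A_{xy}>\rho_y(x)$, and $C\setminus A_{xy}$ is closed and bounded in $\mu$.
\item[(ii)] Suppose $\gamma\in C\setminus\gamma^*$ and all points of $C$ above $\gamma$ are in $A_{xy}$. Let $\varphi$ be whichever of $x<_{\dot T}y$ and its negation holds in $V[G]$. Then $(\gamma,e)\Vdash^*\varphi$ for some $e\in g_\gamma$.
\end{itemize}
\end{claim}

\begin{proof}
For all $x,y,\gamma$, choose a maximal antichain $Z^{xy}_\gamma\subseteq\CC_\gamma$ and constraints $F^{xy}_{\gamma,e}$, for $e\in Z^{xy}_\gamma$, such that $((\gamma,e),F^{xy}_{\gamma,e})$ decides $x<_{\dot T}y$. Let $F^*$ be below all these constraints modulo $\cF_\mu$, and let $\gamma^*$ be such that all points of $C$ above it obey $F^*$.

By normality, $\cF_\mu$-almost every $\beta\in\dom F^*$ has the following property: $\beta>\rho_y(x)$, and for all $\gamma<\beta$ and $e\in Z^{xy}_\gamma$ we have $e\in V_\beta$, $\beta\in\dom F^{xy}_{\gamma,e}$ and $F^*(\beta)\le F^{xy}_{\gamma,e}(\beta)$. Let $A_{xy}$ be a set of such $\beta$ which is the domain of a constraint.

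If $\beta\in A_{xy}$ is a limit point of $C$, then $A_{xy}\cap\beta\in\cF_\beta$, so $A_{xy}$ contains a final segment of $C\cap\beta$. This gives (i). In the situation of (ii), $g_\gamma$ meets $Z^{xy}_\gamma$ at some $e$, and all later points obey $F^{xy}_{\gamma,e}$. Now use $(**)$.
\end{proof}

Suppose towards a contradiction that $b\in V'\setminus V[G]$ is a cofinal branch of $T$. We first show that $b$ escapes the branches of the approximating trees.

\begin{claim}\label{escape}
For every $\delta<\lambda$ there is $y\in b$ such that $g_\gamma\Vdash y\notin\dot B^\gamma_\delta$ for all large $\gamma\in C$.
\end{claim}

\begin{proof}
Let $\delta_0$ be a counterexample. Then for each $y\in b$ we have $g_\gamma\Vdash y\in\dot B^\gamma_{\delta_0}$ for unboundedly many $\gamma\in C$.

Say that $x$ is \emph{beyond} $\delta$ if every $\CC_\gamma$ forces that $\{y\in\dot B^\gamma_\delta:x<_\gamma y\}$ is a chain. Distinct branches have bounded intersection, so by the chain condition all large $x<\lambda$ are beyond $\delta$.

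In $V'$ we choose increasing $\delta_\nu<\lambda$, and $x_\nu\in b$ beyond $\delta_\nu$, for $\nu<\omega_1$. Take suprema at limits. Given $\delta_\nu$ and $x_\nu$, a stem $t=(\gamma,e)$ with $\gamma$ a point, and $\tau<o(\mu)$, define in $V$
\[
X^\nu_{t,\tau}=\Big\{y: t\in\partial_\tau\{(\beta,e'):e'\Vdash x_\nu<_\beta y\text{ and }y\in\dot B^\beta_{\delta_\nu}\}\Big\}.
\]
Then $e$ forces $X^\nu_{t,\tau}$ to be a $<_\gamma$-chain. To see this, let $y,y'$ be members, and let $S$ be the set of stems $(\beta,e')$ such that $e'$ forces them to be $<_\beta$-comparable. Then $t\in\partial_\tau S$. Let $\varphi$ say that $y,y'$ are incomparable in $\dot T$. A strengthening of $t$ in $Y_\varphi$ would lie in $\partial_\tau(S\cap Y_\varphi)$, which is empty. Now apply Lemma \ref{prikry}.

As $o(\mu)<\mu^+$, there are only $\mu$ pairs $(t,\tau)$. So we can choose $\delta_{\nu+1}$ such that for all of them
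\begin{equation}\label{pull}
X^\nu_{t,\tau}\subseteq\delta_{\nu+1}\qquad\text{or}\qquad e\Vdash X^\nu_{t,\tau}\subseteq\dot B^\gamma_{\delta_{\nu+1}}.
\end{equation}
Let $\delta^*<\lambda$ exceed all the $\delta_\nu$ and $x_\nu$, and let $y\in b\setminus\delta^*$. We show that
\begin{equation}\label{always}
g_\gamma\Vdash y\in\dot B^\gamma_{\delta^*}\quad\text{for all large }\gamma\in C.
\end{equation}

Let $Y=\{(\gamma,e):e\Vdash y\in\dot B^\gamma_{\delta_0}\}$. Some $p\in G$ forces that $g_\gamma\Vdash y\in\dot B^\gamma_{\delta_0}$ for unboundedly many $\gamma$. So the conditions with stem in $Y$ are dense below $p$. For large $\gamma$, the filter $g_\gamma$ contains some $e$ such that $(\gamma,e)$ either lies in $Y^\infty$ or has no strengthening there. By Lemma \ref{rank}, the first alternative holds for large $\gamma$.

Every function $\omega_1\to\mu$ is bounded below $\mu$ on an infinite set. So there is an infinite $I\subseteq\omega_1$ such that the sets $C\setminus A_{x_\nu y}$, $\nu\in I$, have a common bound below $\mu$.

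Now fix a large $\gamma\in C$, and $e\in g_\gamma$ with $(\gamma,e)\in Y^k$. Choose $\nu_0<\dots<\nu_k$ in $I$, and let $\varphi$ say that $x_{\nu_m}<_{\dot T}y$ for all $m\le k$. By Claim \ref{read} we may strengthen $e$ within $g_\gamma$ so that $(\gamma,e)\in Y_\varphi$. We check by induction on $m\le k$ that
\[
(\beta,e')\in Y^m\cap Y_\varphi\quad\Longrightarrow\quad e'\Vdash y\in\dot B^\beta_{\delta_{\nu_m}} .
\]
This is clear for $m=0$. If $t\in Y^{m+1}\cap Y_\varphi$, then $t\in\partial_\tau(Y^m\cap Y_\varphi)$ for some $\tau$. By the induction hypothesis $y\in X^{\nu_m}_{t,\tau}$, and \eqref{pull} applies. The case $m=k$ gives \eqref{always}.

Finally, take $x\in b$ beyond $\delta^*$. The set of all $y>_Tx$ which satisfy \eqref{always} belongs to $V[G]$. By Claim \ref{read} it is a chain of $T$, and it contains a final segment of $b$. So $b\in V[G]$, a contradiction.
\end{proof}

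For each $\delta$, let $y_\delta\in b$ be as in Claim \ref{escape}. In $V'$, consider an ordinal $\delta<\lambda$ which is closed under $\eta\mapsto\ell(y_\eta)$, and whose cofinality is $\omega$ or $\omega_1$ but is not $\cf\mu$. Let $x$ be the node of $b$ of height $\delta$.

For $\eta<\delta$ we have $y_\eta<_Tx$, so $g_\gamma\Vdash x\notin\dot B^\gamma_\eta$ for all large $\gamma$. By the choice of the cofinality, one threshold works for cofinally many $\eta<\delta$, hence for all of them. For large $\gamma$, the filter $g_\gamma$ either forces $x\in\dot R_\gamma$ or forces $x\in\dot b^\gamma_\xi$ for a specific $\xi<\delta$. We have just excluded the latter. So $g_\gamma\Vdash x\in\dot R_\gamma$ for all large $\gamma$.

In $V$, apply $\mathsf{Sp}(\mu,\cF_\mu)$ to the trees $\dot R_\gamma$ and the sets $A_{xy}$, using the empty order on the other summands of $\EE_\gamma$ and when $\gamma$ is not a point. We get $c$ and $D$. Since $\lambda$ is regular in $V'$, there are $X\subseteq b$ of size $\lambda$ and $\gamma_0\in C\setminus\gamma^*$ such that
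\begin{itemize}
\item $c$ is constant on $X$, and $C\setminus\gamma_0\subseteq D$;
\item $g_\gamma\Vdash x\in\dot R_\gamma$ for all $x\in X$ and $\gamma\in C\setminus\gamma_0$.
\end{itemize}
Take $y\in X$ such that $X\cap y$ has order type at least $\mu$. The set $\rho_y^{-1}[\gamma_0]$ has size $<\mu$ in $V$, hence order type $<\mu$. So there is $x\in X\cap y$ with $\rho_y(x)\ge\gamma_0$. Let
\[
\gamma=\max(C\setminus A_{xy}).
\]
By Claim \ref{read}(i), $\gamma$ exists and $\gamma\ge\gamma_0$. By Claim \ref{read}(ii), $g_\gamma\Vdash x<_\gamma y$. Also $g_\gamma\Vdash x,y\in\dot R_\gamma$. But $c(x)=c(y)$ and $\gamma\in D\setminus A_{xy}$, so no condition of $\CC_\gamma$ forces all this. This contradiction proves the lemma.
\end{proof}

To finish the proof of Theorem \ref{main}, let $G$ be $\RR_\kappa$-generic over $V$, and let $N=(V_\kappa)^{V[G]}$. By Theorem \ref{radin}, $N$ is a model of $ZFC$, each of its singular cardinals $\mu$ is a limit point of $C$, and (a) holds. Every tree of size $\mu^+$ in $N$ has a copy in $V[G_\mu]$, so (b) follows from Lemma \ref{seal}.

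For (c) we argue as in \cite{tod}. Suppose $X\subseteq\mu^+$ is fresh in an extension of $N$ which preserves the cardinals $\le\mu^{++}$. In $N$, enumerate the bounded subsets of $\mu^+$ in type $\mu^{++}$. The indices of the sets $X\cap\alpha$ are bounded in $\mu^{++}$. So the characteristic function of $X$ is a new cofinal branch of a subtree of ${}^{<\mu^+}2$ which lies in $N$ and has size $\mu^+$. This contradicts (b).
\end{proof}

\section{Forcing notions which add no bounded subsets of a singular cardinal}

In this section we turn to statement $(2)$, in the model $N$ of the last section. Suppose that an extension of $N$ has no new bounded subsets of a singular $\mu$, and preserves $\mu^+$ and $\mu^{++}$. By Theorem \ref{main}(c), if it has no new subsets of $\mu$, then it has no new subsets of $\mu^+$.

\begin{theorem}
In $N$, statement $(2)$ holds for every singular $\mu$ of uncountable cofinality.
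\end{theorem}

\begin{proof}
Work in an extension as above, and let $X\subseteq\mu$. Let $C_0\in N$ be a club in $\mu$ of order type $\cf\mu$ consisting of limit points of $C$. We use the counting lemma from the proof of Silver's theorem \cite[Chapter 8]{jech}. It says the following, for a strong limit $\mu$. Suppose $|g(\gamma)|\le\gamma$ for $\gamma\in C_0$ (respectively $|g(\gamma)|\le\gamma^+$). Then a family of eventually different functions on $C_0$, each of which is $\le g$ on a stationary set, has size at most $\mu$ (respectively $\mu^+$).

In $N$, enumerate each $\mathcal P(\gamma)$, $\gamma\in C_0$, in type $\gamma^{++}$, and fix an injection of every ordinal below $\mu$ into its cardinality. Let $g_Y(\gamma)$ be the index of $Y\cap\gamma$. As $N$ has $\mu^{++}$ subsets of $\mu$, there is $Y\in N$ with $g_X<g_Y$ on a club. The injection of $g_Y(\gamma)$ sends $g_X(\gamma)$ to some $g_1(\gamma)<\gamma^+$.

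The $\mu^+$ canonical functions of $V$ are eventually different on $C_0$, with values below $\gamma^+$. So one of them exceeds $g_1$ on a club, and in the same way we get $g_2(\gamma)<\gamma$. By Fodor's lemma and normality of $C_0$, $g_2$ is bounded below $\mu$ on a stationary $S\subseteq C_0$. Then $g_2\res S$ is coded by a bounded subset of $\mu$, so it lies in $N$. From it $N$ recovers $g_X\res S$, and hence $X$.
\end{proof}

\begin{theorem}\label{omega}
In $N$, every non-trivial forcing notion of size less than $2^{\aleph_\omega}$ adds a bounded subset of $\aleph_\omega$ or collapses $\aleph_{\omega+1}$.
\end{theorem}

\begin{proof}
Here $\mu=\aleph_\omega$ is the first limit point of $C$, so $o(\mu)=1$. Put $\lambda=\mu^+$. By Theorem \ref{radin}(a) we may work over $V_1=V[G_\mu]$, and we write $C$ for $C\cap\mu$. For $\gamma\in C$, let $\gamma'$ be the next point. A set $H$ \emph{splits} $X$ if $X\cap H$ and $X\setminus H$ are both nonempty.

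\begin{lemma}\label{splitting}
In $V_1$, let $X_{\xi,\gamma}\subseteq\gamma'$ have size at least $\gamma^+$, for $\xi<\lambda$ and $\gamma\in C$. Then there is a function $H\in V$ such that, for each $\xi$, $H(\gamma)$ splits $X_{\xi,\gamma}$ for all large $\gamma\in C$.
\end{lemma}

\begin{proof}
Let $\dot\sigma$ name an ordinal below $\gamma'$. Let $Y$ be the set of stems $t$ in which $\gamma$ occurs and such that $t\Vdash^*\dot\sigma=\zeta$ for some $\zeta$. If $t\in\partial_0Y$, then the value obtained after inserting $\beta$ is below $\beta$, so it is constant on a set in $U_0$. Thus $\partial_0Y\subseteq Y$ by Lemma \ref{prikry}. By Lemma \ref{rank}, every stem $(\gamma,e)$ has a strengthening in $Y$.

Fix $\xi$, and names $\dot y_\gamma$ for injections $\gamma^+\to X_{\xi,\gamma}$. As in the proof of Theorem \ref{radin}(a), for a dense open set of $d\in\Col(\gamma^{++},{<}\mu)$ there is a constraint $F^\gamma$ such that $(d,F^\gamma)$ reduces all values of $\dot y_\gamma$ to $\RR_\gamma$. Choose a constraint $F$ whose values lie in these dense sets, and then strengthen it diagonally below the corresponding $F^\gamma$. By $(**)$, for all large $\gamma\in C$, the function $y_\gamma$ is the interpretation of the resulting $\RR_\gamma$-name.

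For $o(\gamma)=0$ we have $|\RR_\gamma|=\gamma$, so a single member of $G_\gamma$ decides $\gamma^+$ values of this name. Hence there are families $\mathcal Y_\xi(\gamma)$, each consisting of at most $\gamma$ subsets of $\mu$ of size $\gamma^+$, such that $X_{\xi,\gamma}$ contains a member of $\mathcal Y_\xi(\gamma)$ for all large $\gamma\in C$. The sequence $\langle\mathcal Y_\xi:\xi<\lambda\rangle$ is in $V$.

The union of the $[\mathcal Y_\xi]_{U_0}$ consists of at most $\lambda$ subsets of $j_{U_0}(\mu)$, each of size $\lambda$. Choosing disjoint pairs from them gives a set of size at most $\lambda$ which splits them all. By clause (2) in the definition of a system, this set is $[H]_{U_0}$ for some $H$. This $H$ is as required.
\end{proof}

Let $\QQ\in V_1$ have size at most $\lambda$, add no bounded subsets of $\mu$, and preserve $\lambda$. Then it preserves all cardinals.

We first show that every $g\in\prod_n\aleph_n$ in the extension is dominated by a function in $V_1$. Suppose it is forced that $\dot g$ is not. For $q\in\QQ$, let $X_{q,n}$ be the set of values of $\dot g(n)$ forced by extensions of $q$. It is unbounded in $\aleph_n$ for infinitely many $n$. For large $n$, let $\gamma_n$ be the last point of $C$ below $\aleph_n$, so that $\aleph_n$ is one of $\gamma_n^+,\gamma_n^{++},\gamma_n'$. By Lemma \ref{splitting}, there is $H$ such that for every $q$ some $X_{q,n}$ is split by $H(\gamma_n)$. Then $\{n:g(n)\in H(\gamma_n)\}$ is a new real, a contradiction.

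Next we show, by a standard argument with characteristic functions, that every countable $x\subseteq\aleph_\omega$ in the extension lies in $V_1$. Let $\nu=(2^{\aleph_0})^+$. We use two facts of pcf theory in $V_1$ (see \cite{am}). First, as $2^{\aleph_\omega}=\aleph_{\omega+2}$, $\omega$ splits into at most two sets, on each of which $\prod_n\aleph_n$ has a scale modulo finite. Second, an increasing sequence of length $\nu$ in such a product has a cofinal subsequence which increases pointwise from some coordinate on.

The scales remain cofinal in the extension. Fix bijections $e_\alpha:\alpha\to|\alpha|$ in $V_1$. In the extension, build a continuous increasing chain $\langle K_i:i<\nu\rangle$ of subsets of $\aleph_\omega$ of size $\nu$, each closed under $(\alpha,z)\mapsto e_\alpha^{\pm1}(z)$, with $x\cup\nu\subseteq K_0$. For $\aleph_n>\nu$ let $\chi_i(n)=\sup(K_i\cap\aleph_n)$. Arrange that $K_{i+1}$ contains the range of $\chi_i$, and the ranges of scale functions dominating it. Let $K=\bigcup_iK_i$ and $\chi=\sup_i\chi_i$.

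On each piece, $\chi$ is an exact upper bound of an initial segment of the scale, whose length has cofinality $\nu$. The pointwise supremum of a subsequence given by the second fact is also an exact upper bound, so the two agree modulo finite. Thus $\chi\in V_1$.

In $V_1$, choose clubs $E_n\subseteq\chi(n)$ of order type $\nu$, and let $K^*$ be the closure of $\nu\cup\bigcup_nE_n$ under the same maps. Each $K\cap E_n$ is cofinal in $\chi(n)$. If $z\in K\cap\aleph_n$ and $z<\alpha\in K\cap E_n$, then $e_\alpha(z)\in K\cap\aleph_{n-1}$. So $K\cap\aleph_n\subseteq K^*$ by induction on $n$. Hence $x\subseteq K^*$, and as $|K^*|=\nu<\mu$, we get $x\in V_1$.

Since $\mu$ is a strong limit, $\QQ$ adds no subset of $\mu$. By the argument for Theorem \ref{main}(c) it adds no subset of $\lambda$. As $|\QQ|\le\lambda$, it is trivial.
\end{proof}

\begin{remark}
The bound on the size in Theorem \ref{omega} is sharp in $N$. For singular $\mu$ we have $2^{\mu^+}=\mu^{++}$ there, so $\Add(\mu^{++},1)$ has size $2^\mu$ and preserves all cardinals. In particular, Foreman's principle itself fails in $N$.
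\end{remark}

\end{document}
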